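# Pythagorean Triplets, Farey Neighbors and All the Copies of the Hofstadter Butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hofstadter butterfly is often said to be made of copies of itself, and Pythagorean triplets have been used to label some of the copies seen in plots. We determine all the copies, irrational fluxes included. Up to mirror symmetries, every continuous one-to-one map of the butterfly into itself belongs to an explicit family indexed by Farey neighbors with odd denominators. Mirror pairs of proper copies therefore correspond exactly to the primitive Pythagorean triplets. The off-center sub-butterflies form a second topological species, whose copies we also classify. For both species the Farey rule follows from continuity alone. The scaling factors of the exact self-similarities of the butterfly are precisely the units given by Pell's equation.

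## 1. Introduction

Since Hofstadter drew the spectrum of a lattice electron in a magnetic field in 1976 [1], the small butterflies inside the large one have been its best known feature. They also carry much older mathematics. Satija [2] observed that their flux boundaries are Farey neighbors, and attached a Pythagorean triplet and an integral Apollonian gasket to each central one. In that work the butterflies are recognized in plots and the Farey rule is empirical.

Satija and Wilkinson [3] obtained the rule and the scaling factors from a renormalization scheme [4], taking the resemblance of the renormalized spectrum to the original as an input. Satija [5] later arranged the skeletons of the sub-butterflies in a tree with eight generators. Earlier, Lamoureux, Mingo and Pachmann [6] had constructed similarity maps at rational flux and conjectured that they extend continuously to all fluxes. These works produce families of sub-images. They leave open whether the sub-images are true copies of the full spectrum, and whether other copies exist.

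Here we answer both questions. An *embedding* is a continuous one-to-one map, and a *copy* is the image of an embedding. We do not assume that the map preserves vertical lines, gaps or their labels. The model for such a result is the theorem of Bandt and Retta [7] that every embedding of the Sierpiński gasket in itself is a similarity. As there, finite separating sets drive the proof.

We first recall the number theory and the spectral facts that we need. We then dissect the butterfly, prove the classification (Theorems 1 and 2) and derive the scaling factors. The topological details are in the Appendix.

## 2. Pythagorean Triplets and Farey Neighbors

Reduced fractions $p_L/q_L<p_R/q_R$ in $[0,1]$ are *neighbors* if $p_Rq_L-p_Lq_R=1$. Their *mediant* is $p_c/q_c=(p_L+p_R)/(q_L+q_R)$. We use three standard facts.

- **(F1)** Each ordered pair of coprime positive integers is $(q_L,q_R)$ for exactly one pair of neighbors. Each fraction in $(0,1)$ is the mediant of exactly one pair, its *parents*.
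- **(F2)** A fraction strictly between two neighbors has denominator at least $q_c$.
- **(F3)** All neighbors of such a fraction lie in $[p_L/q_L,\,p_R/q_R]$.

By Euclid's parametrization,
$$
(n_x,n_y,n_t)=\Big(q_Lq_R,\ \tfrac12|q_R^2-q_L^2|,\ \tfrac12(q_R^2+q_L^2)\Big) \tag{1}
$$
is a bijection from unordered pairs of distinct odd coprime positive integers to primitive Pythagorean triplets. The Apollonian gasket attached to the same pair in [2] has curvatures $(-q_Lq_R,\ q_Lq_c,\ q_Rq_c,\ q_c^2-q_Lq_R)$.

## 3. The Hofstadter Butterfly

### 3.1 The spectrum and its integers

Fix $\lambda>0$ in Harper's equation
$$
\psi_{n+1}+\psi_{n-1}+2\lambda\cos(2\pi n\phi+k_y)\,\psi_n=E\psi_n .
$$
Hofstadter's case is $\lambda=1$. Let $\Sigma_\phi$ be the union of the spectra over $k_y$, and let $N(\phi,E)$ be the integrated density of states, averaged over $k_y$. The butterfly is
$$
\mathcal B=\{(\phi,E):0\le\phi\le1,\ E\in\Sigma_\phi\}.
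$$
It has the mirror symmetries $\phi\to1-\phi$ and $E\to-E$. We take the following results from the literature.

- **(S1)** $\mathcal B$ is compact, $N$ is jointly continuous, and $\Sigma_\phi$ is the support of $dN(\phi,\cdot)$ [8].
- **(S2)** $\Sigma_{p/q}$ consists of $q$ bands of weight $1/q$. They are disjoint, except that for even $q$ the middle two touch at $E=0$ [9]. We call such a contact a *Dirac point*.
- **(S3)** On each component of the complement of $\mathcal B$ in $[0,1]\times\mathbb R$, we have $N=\sigma\phi+\tau$ with integers $\sigma,\tau$. For a gap at flux $p/q$, the Chern number $\sigma$ satisfies $2|\sigma|<q$ [9–11].
- **(S4)** For irrational $\phi$, every value $\sigma\phi+\tau\in(0,1)$ with $\sigma,\tau\in\mathbb Z$ is taken by $N$ on an open gap. In particular, $\Sigma_\phi$ contains no interval.

Statement (S4) is the Dry Ten Martini theorem. It is proved in the preprints of Avila, You and Zhou [12] for $\lambda\ne1$ and of Borgnia and Faust [13] for all $\lambda\neq0$.

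### 3.2 Recovering the spectrum from its skeleton

The map $\pi(\phi,E)=(\phi,N(\phi,E))$ sends $\mathcal B$ onto Wannier's square $Q=[0,1]^2$ [14], with coordinates $(\phi,\rho)$. A band becomes a vertical segment from $(p/q,r/q)$ to $(p/q,(r+1)/q)$, which we also call a band.

A *line* will always mean $\rho=\sigma\phi+\tau$ with integer coefficients. Call it *open* at $\phi$ if $\phi$ is irrational, or if $\phi=p/q$ and $2|\sigma|<q$. At most one open line passes through any point. By (S1)–(S4), a point with $0<\rho<1$ on an open line has two preimages, the edges of a gap. Every other point has one.

The topology of $\mathcal B$ can now be read from $Q$:

**(C)** $x_j\to x$ if and only if $\pi(x_j)\to\pi(x)$ and, when $x$ is an edge of a gap with line $\ell$, the points $x_j$ are eventually on the same side of $\ell$ as $x$.

Here an upper gap edge over $\ell$ counts as above $\ell$, and a lower one as below. To prove (C), choose $E_0$ inside the gap. At nearby fluxes $E_0$ remains in a gap with line $\ell$, so the two sides are $E>E_0$ and $E<E_0$. Compactness does the rest.

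The *lift* of a polygon $P\subset Q$ is the closure of $\pi^{-1}(\operatorname{int}P)$. The lift of $Q$ is $\mathcal B$. By (C), the ends of bands are dense in any lift, and the lift of a dissected polygon is the union of the lifts of its pieces.

## 4. The Butterfly Fractal

### 4.1 Two species

Following [2, 5], consider a trapezoid in $Q$ whose vertical *edges* are bands at neighboring fractions, with lower ends at heights $r_L/q_L$ and $r_R/q_R$. Put
$$
D=(2r_R+1)q_L-(2r_L+1)q_R .
$$
Its slanted sides and its diagonals lie on lines, with slopes
$$
\tfrac12(D+q_R-q_L)\ \text{(lower)},\qquad \tfrac12(D-q_R+q_L)\ \text{(upper)},\qquad \tfrac12(D\pm q_c)\ \text{(diagonals)}. \tag{2}
$$
Thus $D$ is the asymmetry $\sigma_+-\sigma_-$ of [5]. We call the trapezoid a *sub-butterfly* if
$$
|D|<\min(q_L,q_R). \tag{3}
$$
It is *symmetric* if $D=0$ and *skew* otherwise.

By coprimality, $D=0$ holds exactly when $q_L,q_R$ are odd and both edges are middle bands. The square $Q$ itself is symmetric. The lowest bands at $1/3$ and $1/2$ bound a skew sub-butterfly with $D=1$.

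### 4.2 Wedges and tents

A *wedge* of type $(q,q',D)$ is a triangle in $Q$ with the following properties. Its *base* is a band at $p/q$. Its *apex* is a point $(p'/q',r'/q')$ at a neighboring fraction, with $r'$ an integer. The slopes $\frac12(D\pm q')$ of its two sides satisfy $|D|<q$. This is the "butterfly with a tail" of [5].

A wedge is again symmetric or skew according as $D=0$ or not. In a skew wedge, the end of the base on the flatter side is the *foot*, and the other end is the *peak*.

A *tent* consists of two skew wedges on opposite sides of a common base, its *pole*. They must have the same foot, collinear flatter sides, and apexes at the parents of the pole's flux. These apexes are the *tips* of the tent.

The slopes (2) give three dissections.

**(a)** The bands at the fluxes $(p+jp')/(q+jq')$, $j\ge0$, cut a wedge into a chain of sub-butterflies with the same $D$. Removing the first leaves a wedge of type $(q+q',q',D)$, the *tail*.

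**(b)** The flatter diagonal cuts a skew sub-butterfly into two skew wedges, each with its apex at the peak of the other. Indeed, for $D<0$ their slope sums are $D+q_L\in(0,q_L)$ and $D+q_R\in(0,q_R)$, and the diagonal is the steeper side of each. The case $D>0$ is a mirror image.

**(c)** The two diagonals cut a symmetric sub-butterfly into two symmetric wedges and two tents. The common peak of the tents is the Dirac point at $p_c/q_c$. Their halves have $|D|=q_L$ or $q_R$, which is less than $q_c$.

To *subdivide* a wedge, separate its tail and cut its first sub-butterfly into wedges by (b) or (c). Exactly one piece, the *head*, keeps the old base.

A skew wedge thus splits into its head and one tent. The peak of the tent is the apex of the head, and its tips are the old foot and the old apex. The foot of the head is the old peak.

Start from the six wedges that (c) produces in $Q$, and subdivide repeatedly. Each step increases $q+q'$, so $q+q'>g$ in generation $g$. These wedges have width $1/(qq')\le1/g$. By (F2), every band of denominator at most $g$ is a base in generation $g$. Consequently **every band is either the pole of a tent or the base of symmetric wedges**. In the same way, every band inside a wedge appears as a base in the subdivision of that wedge.

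## 5. Number Theory and the Butterfly Graph

The role of (3) is to make the pattern of open gaps independent of the denominators.

**Lemma 1.**

(i) The slanted sides of a wedge or sub-butterfly $P$ are open except possibly at their ends. The lift of $P$ has exactly one point over each point of $\partial P$.

(ii) The lifts of any two skew wedges are related by a *canonical* homeomorphism that matches base, foot and apex. The lifts of any two skew sub-butterflies are homeomorphic.

(iii) For neighbors with odd denominators, the map
$$
\phi'=\frac{p_L(1-\phi)+p_R\phi}{q_L(1-\phi)+q_R\phi},\qquad
\rho'-\tfrac12=\frac{\rho-\frac12}{q_L(1-\phi)+q_R\phi} \tag{4}
$$
lifts to a homeomorphism $F_{q_L,q_R}$ of $\mathcal B$ onto the lift of their symmetric sub-butterfly.

*Proof.* Consider first a wedge. By mirror symmetry we may take its apex on the right. Let the lower end of its base be at height $r/q$, and use homogeneous coordinates
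$$
(\phi,\rho)=\Big(\frac{mp+np'}{mq+nq'},\ \frac{mr+nr'+k}{mq+nq'}\Big),\qquad n\ge0,\quad 0\le k\le m .
$$
The lines are $k=\alpha m+\beta n$ with $\alpha,\beta\in\mathbb Z$, and their slopes are
$$
\sigma(\alpha,\beta)=\tfrac12(D+q')-\alpha q'+\beta q .
$$
A line meets the interior in exactly two cases. If $\alpha\le0$ and $\beta\ge1$, then $\sigma>q/2$. If $\alpha\ge1$ and $\beta\le-1$, then $\sigma<-q/2$.

The sides have $2|\sigma|<q+q'$, so (F2) makes them open between their ends. A line that meets the interior is not open at an end of the base, since $2|\sigma|>q$. It passes neither through the apex nor through any other point of the base. Hence no open line through a boundary point enters the interior. By (C), only one preimage of that point belongs to the lift. This proves (i).

At irrational flux every line is open. An interior point of rational flux lies on a line exactly when it has coordinates with $m,n\ge1$ coprime and $k$ an integer, $0<k<m$. The lines through it are $(\alpha-jn,\beta+jm)$, $j\in\mathbb Z$. Their slopes increase in steps of $mq+nq'$, the denominator of the flux.

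Choose the representative with $\beta<0<\beta+m$. Then $(\alpha,\beta)$ has negative slope and $(\alpha-n,\beta+m)$ has positive slope. The flatter of the two is the open line, and a tie means that none is open. The sum of the two slopes is
$$
S=D-uq'+vq,\qquad u=2\alpha-n-1,\quad v=2\beta+m .
$$
Now $um+vn=2k-m$ lies strictly between $-m$ and $m$. So $v=0$ forces $u=0$, $v\ge1$ forces $u\le0$, and $v\le-1$ forces $u\ge0$. Since $|D|<q$,
$$
\operatorname{sgn}S=\begin{cases}\operatorname{sgn}v,&v\ne0,\\ \operatorname{sgn}D,&v=0.\end{cases} \tag{5}
$$
Which line is open therefore depends only on $(m,n,k)$ and $\operatorname{sgn}D$.

For two wedges with the same sign of $D$, match the points with equal coordinates $(m:n:k)$. This matches open lines and their sides, and so defines a bijection of the lifts. It is continuous over the interior by (C), and over the boundary by (i) and compactness. The mirror $\rho\to1-\rho$ reverses the sign of $D$, which completes (ii) for wedges.

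A sub-butterfly with $q_L\le q_R$ is the region $n\le m$ in the same coordinates, with
$$
(p,q,r)=(p_L,q_L,r_L),\qquad (p',q',r')=(p_R-p_L,\ q_R-q_L,\ r_R-r_L).
$$
The computation needs only $q'\ge0$, so it includes $Q$. The sides are open also at the two right corners, because $2|\sigma|<q_R$. The case $q_L>q_R$ is a mirror image. This gives the remaining claims, and matching coordinates with $Q$ gives (4). ∎

From now on, wedges, tents and sub-butterflies mean their lifts. By Lemma 1(i) and (C):

> The frontier in $\mathcal B$ of a wedge is contained in its base and apex. The frontier of a tent is contained in its peak and tips.

For the second statement, note that the flatter side is open at the foot, since $2|\sigma|=\big||D|-q'\big|<q$. The foot is therefore an interior point of the tent.

## 6. Pythagoras Meets the Butterfly

**Theorem 1.** The embeddings $\mathcal B\to\mathcal B$ are exactly the maps $F_{q_L,q_R}\circ\iota$, where $q_L,q_R$ are odd and coprime, and $\iota$ is one of the four maps generated by the two mirror symmetries.

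Hence the proper subsets of $\mathcal B$ homeomorphic to $\mathcal B$, taken up to $\phi\to1-\phi$, correspond one-to-one through (1) to the primitive Pythagorean triplets.

**Theorem 2.** Let $K$ be any skew sub-butterfly. The subsets of $\mathcal B$ homeomorphic to $K$ are exactly the skew sub-butterflies. None of them contains a copy of $\mathcal B$.

So every copy of either species spans a pair of Farey neighbors and obeys (3). The copy of $\mathcal B$ with triplet $(n_x,n_y,n_t)$ has flux width $1/n_x$. For odd $n$ with $\omega(n)$ distinct prime factors, there are exactly $2^{\omega(n)}$ copies of width $1/n$, and no other widths occur.

This division differs from the C-cell/E-cell division of [2]. The odd-parity C-cell butterflies are skew, and so are homeomorphic to the E-cell ones.

Theorem 1 rests on three lemmas. They are proved in the Appendix, together with Theorem 2.

**Lemma 2.** An embedding of a wedge in $\mathcal B$ maps its base onto a band.

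**Lemma 3.** An embedding of one skew wedge in another that maps base onto base and apex to apex is the canonical homeomorphism.

**Lemma 4.** If an embedding of a tent in $\mathcal B$ maps its pole onto the pole of a tent $T'$, peak to peak, then its image lies in $T'$.

*Proof of Theorem 1.* The listed maps are embeddings by Lemma 1. Conversely, let $f$ be an embedding. By Lemma 2 it maps bands onto bands.

*Step 1: corners and tents.* The center $d=(1/2,0)$ of $\mathcal B$ lies in two bands, so $f(d)$ is a Dirac point. Its flux $\phi_c=p_c/q_c$ has an even denominator, so its parents have odd denominators. Thus $f(d)$ is the center of a symmetric sub-butterfly $C'$. By Lemma 4, the two tents of $\mathcal B$ map into the two tents of $C'$, one into each.

An edge of $\mathcal B$ therefore maps onto a band with one end in each tent of $C'$, and neither end is $f(d)$. This band crosses $\rho=1/2$, so it is not one of the bands that make up either tent. Its ends are then frontier points of the tents, and so are tips. Hence the band is an edge of $C'$.

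Half of a tent, with its pole removed, is connected (Appendix A.2). It therefore maps into the half that contains the image of its tip. By Lemma 3, $f$ is canonical on each of the four halves.

After composing with some $\iota$, we may assume that $f$ agrees with $F_{q_L,q_R}$ at the four corners of $\mathcal B$.

*Step 2: chains.* By (a), the left symmetric wedge of $\mathcal B$ is a chain of symmetric sub-butterflies $C_0,C_1,\dots$. Their edges $b_0,b_1,\dots$ shrink to $d$. Each $C_j$ is a copy of $\mathcal B$, so Step 1 applies to $f|_{C_j}$.

Let $x_j$ be the flux of $f(b_j)$. Each $f(b_j)$ is a middle band at an odd denominator, and $x_j,x_{j+1}$ are neighbors. By injectivity, the $x_j$ are distinct and differ from $p_R/q_R$. Also $x_0=p_L/q_L$ and $x_j\to\phi_c$. By (F3) the sequence cannot enter $(\phi_c,p_R/q_R)$, so it converges from the left.

We claim that $x_j$ equals
$$
y_j=\frac{p_L+jp_c}{q_L+jq_c}.
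$$
Suppose this holds up to $j$. By (F3) the sequence can enter $(y_j,\phi_c)$ only from $y_j$, so $x_{j+1}$ lies in that interval. The neighbors of $y_j$ there are $y_{j+1}$, the mediant $\mu$ of $y_j$ and $y_{j+1}$, and certain fractions in $(y_j,\mu)$. The denominator of $\mu$ is even, so the sequence never visits $\mu$. If it entered $(y_j,\mu)$, it could never leave. Hence $x_{j+1}=y_{j+1}$.

By Step 1, the two upper corners of $C_j$ map both to upper corners or both to lower corners. Induction along the chain shows that they map to upper corners. Thus $f$ is determined at the corners of every $C_j$. The right chain is treated in the same way.

*Step 3: iteration.* We have shown that two embeddings that agree at the corners of $\mathcal B$ agree on its tents, and at the corners of every member of its two chains. Apply this to each member and repeat. By Section 4.2, every band lies in one of the resulting tents or is an edge of one of the resulting sub-butterflies. So $f=F_{q_L,q_R}$ at all ends of bands, and these are dense.

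The last statement of the theorem follows from (F1) and (1). ∎

## 7. Butterfly Recursions and Pell's Equation

By (4), $F_{q_L,q_R}$ acts projectively on $(1-\phi,\phi)^T$ through
$$
A=\begin{pmatrix}q_L-p_L&q_R-p_R\\p_L&p_R\end{pmatrix}.
$$
The mirror $\phi\to1-\phi$ exchanges the columns, and $E\to-E$ commutes with all these maps. By Theorem 1, the monoid of self-embeddings of $\mathcal B$ is therefore
$$
\mathbb Z_2\times\{A\in GL_2(\mathbb Z):\ A\text{ has nonnegative entries and odd column sums}\}.
$$

Iterating an embedding $f$ gives a nested hierarchy $f^l(\mathcal B)$. The denominators of its edges are the column sums of $A^l$. Call the spectral radius $\zeta$ of $A$ the *scaling factor* of $f$.

**Corollary.** The scaling factors greater than $1$ are exactly
$$
k+\sqrt{k^2-1}\quad(k\ge2)\qquad\text{and}\qquad k+\sqrt{k^2+1}\quad(k\ge1).
$$
Equivalently, they are the numbers $x+y\sqrt s$ with $x,y,s$ positive integers and $x^2-sy^2=\pm1$. Along the hierarchy, the Chern numbers $q_c/2$ grow as $\zeta^l$ and the flux widths shrink as $\zeta^{-2l}$.

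*Proof.* Modulo 2, $A$ is a permutation matrix, so its trace is an even number $2k\ge0$. Hence $\zeta=k+\sqrt{k^2-\det A}$. Every listed value is realized by one of the matrices
$$
\begin{pmatrix}k&k-1\\k+1&k\end{pmatrix},\qquad\begin{pmatrix}2k&1\\1&0\end{pmatrix}.
$$
If $\zeta>1$, then $A$ is not triangular and has positive trace. The Perron–Frobenius theorem then gives the growth rates. ∎

For example, the factor $2+\sqrt3$ of the kaleidoscope in [2] occurs. The factor $(3+\sqrt5)/2$ of the off-center hierarchy in [3] occurs for no self-embedding of $\mathcal B$.

## 8. Conclusion

The Pythagorean triplets were introduced into this problem as labels for shapes seen in a plot. They turn out to list, up to reflection, every proper subset of the butterfly that is homeomorphic to the whole. All the other sub-butterflies are copies of one second shape. Continuity alone forces the Farey rule, the Möbius action on the flux and the bound (3) on the Chern numbers.

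The results hold at every coupling $\lambda>0$. They are topological, and they do not determine how the energy scales along a hierarchy.

## Appendix

### A.1 Proof of Lemma 2

Let $W$ be a wedge with base $b$, and let $f:W\to\mathcal B$ be an embedding. Put $W_0=W$ and let $W_n$ be the head of $W_{n-1}$, so that $\bigcap W_n=b$. The two sides of $W_{2n}$ form an arc $\gamma_n$ joining the ends of $b$. These arcs are disjoint apart from their ends, and they converge to $b$ in the Hausdorff metric.

Call the union of the generation-$g$ wedges on a given base a *kite*. Finitely many kites cover $\mathcal B$. Each has width at most $2/g$, and its frontier is contained in its at most four corners.

All but finitely many $f(\gamma_n)$ avoid every such corner, except possibly at their ends. Each of these arcs lies in a single kite. Passing to the limit, $f(b)$ lies in one kite of every generation. So $f(b)$ has constant flux, and this flux is rational by (S4). For $g$ larger than its denominator, a kite meets that flux only in its base or an apex. Hence $f(b)$ is contained in a band $b'$.

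Suppose that an end of $b$ maps to a point that is not an end of $b'$. Starting from this point, shorten each $f(\gamma_n)$ to an arc that lies in a fixed kite of $b'$ and avoids its corners. At most two of these arcs lie within $b'$.

Each of the others contains a subarc that runs in one wedge $W'$ of the kite and meets $b'$ only at its final point, which is not an end of $b'$. For all large $j$ this subarc starts outside the iterated head $W'_j$ and enters it before reaching $b'$. It must therefore pass through the apex of $W'_j$. So there is at most one such arc on each side of $b'$. This contradicts the existence of infinitely many arcs. Hence $f(b)=b'$. ∎

### A.2 Beads

Call a set *2-connected* if it is connected and remains so after any one point is removed.

*A skew wedge is 2-connected, with or without its apex $a$.* To see this, take its two sides without $a$, together with the bands of the chain (a). They form an infinite ladder, which is 2-connected. Each subdivision step adds three arcs: a band and the two lifts of a diagonal. Each arc avoids $a$ and joins two distinct points already present, so adding it preserves 2-connectedness. The increasing union is 2-connected and contains every band of the wedge, so it is dense. Any set between it and its closure is also 2-connected.

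It follows that a tent with one tip removed is 2-connected.

Let $W$ be a skew wedge with base $b$. Let $c_n$ be the apex and $e_n$ the foot of the iterated head $W_n$. The $e_n$ alternate between the two ends of $b$. By Section 4.2,
$$
W_{n-1}=W_n\cup T_n,\qquad T_n=M_n\cup L_n .
$$
Here $T_n$ is a tent with peak $c_n$, and its halves $M_n$ and $L_n$ have apexes $e_{n-1}$ and $c_{n-1}$.

Call $T_n^*=T_n\setminus\{e_{n-1}\}$ the $n$th *bead*. Then $W\setminus b$ is the union of the beads, and each bead is 2-connected. Since the frontier of $W_n$ lies in $b\cup\{c_n\}$, the beads $T_n^*$ and $T_{n+1}^*$ meet only at $c_n$, and nonconsecutive beads are disjoint. We conclude:

- $W\setminus b$ is connected, and its cut points are exactly $c_1,c_2,\dots$.
- Every 2-connected subset of $W\setminus b$ lies in a single bead.
- The closure of each bead contains exactly one end of $b$, and consecutive beads reach opposite ends.

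The same statements hold for a skew sub-butterfly, with either edge as $b$. Use (b) to write it as $W_1\cup M_1$, where $W_1$ has base $b$, and put $T_1=M_1$.

### A.3 Proof of Lemma 3

Use primes for the target wedge. Each bead maps into a single bead. Consecutive beads reach opposite ends of $b$, so they map into different beads. These are adjacent, and $f(c_n)$ is their common point.

Since $f(c_0)=c_0'$, the first bead maps into the first bead. Injectivity and induction now give
$$
f(T_n)\subset T_n',\qquad f(c_n)=c_n',\qquad f(e_{n-1})=e_{n-1}'\qquad(n\ge1).
$$
By Lemma 2, the pole of $T_1$ maps onto a band in $T_1'$ that ends at $c_1'$, which is the pole of $T_1'$. Each half of $T_1$ is connected after removal of the pole, so it maps into the half that contains the image of its tip.

Thus the hypotheses of the lemma hold again for each of the three pieces $W_1$, $M_1$ and $L_1$. By iteration they determine $f$ at the ends of all bands, and hence everywhere. The canonical map satisfies the same hypotheses, so it equals $f$. ∎

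### A.4 Proof of Lemma 4

Let $X$ be a skew wedge with base $b$, or a skew sub-butterfly with edge $b$. Let $f:X\to\mathcal B$ be an embedding, and put $b'=f(b)$.

Choose a wedge on each side of $b'$, or on the only side if the flux is $0$ or $1$. For large $n$, the connected set $f(W_n\setminus b)$ avoids their frontiers and accumulates on all of $b'$. It therefore lies in one of them, which we call $W'$. Let $a'$ be the apex of $W'$.

If $f(X)\not\subset W'$, then $a'$ is a cut point of $f(X\setminus b)$. By A.2 there is then an $n\ge1$ with
$$
f(c_n)=a',\qquad f(W_n)\subset W',\qquad f(X\setminus W_n)\cap W'=\emptyset. \tag{6}
$$

**Lemma 5.** Suppose that $b'$ is the pole of a tent $T'$. Then for one half $W'$ of $T'$, either $f(X)\subset W'$, or $f$ maps $W_1$ canonically onto $W'$.

*Proof.* Apply the above to the two halves $W',W''$ of $T'$. If $f(X)\not\subset W'$, then (6) and Lemma 3 show that $f$ maps $W_n$ canonically onto $W'$. We must exclude $n\ge2$.

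In that case, the apex $e_{n-2}=e_n$ of $M_{n-1}$ maps to the foot of $T'$, which is an interior point of $T'$. The 2-connected set $f(M_{n-1}\setminus\{e_n\})$ avoids $W'$, so it meets $W''$ near the foot. It avoids $b'$, and it cannot leave $W''$ through the single remaining frontier point. Hence $f(M_{n-1})\subset W''$.

The base of $M_{n-1}$ ends at $c_{n-1}$. So $f(c_{n-1})$ is the end of a band inside $W''$, and is not the apex of $W''$. The 2-connected set $f(T_n^*)$ contains this point and avoids $b'$, so it also lies in $W''$. But it contains $f(c_n)=a'\notin W''$, a contradiction. ∎

For Lemma 4, apply Lemma 5 to each half $X$ of the given tent. The second alternative would send the foot of $W_1$, which is the peak of $X$, to the foot of $T'$. This is excluded by hypothesis, so both halves map into $T'$. ∎

### A.5 Proof of Theorem 2

**Lemma 6.** An embedding $f$ of a skew wedge $W$ in $\mathcal B$ maps its base onto the pole of a tent.

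*Proof.* Otherwise $b'=f(b)$ is the base of symmetric wedges. On the side selected in A.4, let $S_0\supset S_1\supset\cdots$ be one such wedge and its iterated heads. Their apexes $d_j$ are Dirac points.

For large $j$, neither $S_{j-1}$ nor $S_j$ contains $f(W)$. By (6) there are $m<n$ with
$$
f(c_m)=d_{j-1},\qquad f(W_m)\subset S_{j-1},\qquad f(c_n)=d_j,\qquad f(W\setminus W_n)\cap S_j=\emptyset .
$$
Let $T^+$ and $T^-$ be the upper and lower tents with peak $d_j$ in the subdivision of $S_{j-1}$. The pole of $T_n$ maps onto one of their poles, say that of $T^+$. By Lemma 4, $f(T_n)\subset T^+$. Hence $f(e_{n-1})$ is the upper end of $b'$, and $f(c_{n-1})\in T^+\setminus\{d_j\}$. Since $d_{j-1}\notin T^+$, we have $n-1>m$.

The set $f(T_{n-1}^*)$ therefore lies in $S_{j-1}\setminus S_j$ and accumulates at the lower end of $b'$. So it meets the interior of $T^-$. It also contains $f(c_{n-1})\notin T^-$. It avoids the peak of $T^-$ and the tip on $b'$, so the other tip disconnects it. This contradicts 2-connectedness. ∎

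Now let $f:K\to\mathcal B$ be an embedding. By Lemma 2, both edges of $K$ map onto bands. Let $b$ be an edge whose image has the least denominator, and write $K=W_1\cup M_1$ as in A.2.

By Lemma 6, $f(b)$ is the pole of a tent. The second alternative of Lemma 5 would send $c_1$, an end of the other edge, to a tip. Tips have smaller denominators than the pole, so this contradicts the choice of $b$. Hence $f(K)$ lies in a skew wedge $W'$ with base $f(b)$.

As in A.3, consecutive beads of $K$ map into distinct adjacent beads of $W'$. So $f(c_1)=c_n'$ for some $n\ge1$, and the first two beads map to opposite sides of $c_n'$.

The connected set $f\big(W_1\setminus(b\cup\{c_1\})\big)$ accumulates on all of $f(b)$. Therefore $f(W_1)\subset W_n'$, and so $f(M_1)\subset T_n'$. The base of $M_1$ maps onto the pole of $T_n'$ and its apex maps to $e'_{n-1}$, which gives $f(M_1)\subset M_n'$. By Lemma 3 both inclusions are equalities. Thus
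$$
f(K)=W_n'\cup M_n',
$$
which is the first sub-butterfly of the skew wedge $W_{n-1}'$.

Conversely, every skew sub-butterfly is homeomorphic to $K$ by Lemma 1. Finally, (5) shows that no two bands of a skew sub-butterfly touch. By Lemma 2, it contains no copy of $\mathcal B$. ∎
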